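\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\Es}{\mathsf E}
\newcommand{\ee}{\mathsf e}
\newcommand{\be}{\bar{\mathsf e}}
\newcommand{\DD}{\mathsf D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\bmu}{\bar\mu^{(n)}}
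\newcommand{\Law}{\operatorname{Law}}
\allowdisplaybreaks

\title{Well-posedness and optimal diffusion approximation\\ for critical finite-state mean-field models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study finite-state mean-field particle systems in the critical regime, where the empirical measure remains random in the limit. The candidate limits are diffusions on the simplex with state-dependent pairwise resampling rates, which may vanish on arbitrary closed sets. We prove that the martingale problem is well posed whenever these rates and the drift have Lipschitz first derivatives. No ellipticity, immigration or factorization condition is needed. The statement is false for coefficients of class $C^{1,\alpha}$, for every $\alpha<1$.

It follows that every critical system whose drift and covariance converge to smooth functions has a diffusion limit. When the transition rates have a smooth expansion in $1/n$, the error in the $1$-Wasserstein distance is $O(n^{-1/2})$, and this order is optimal. We also obtain uniqueness in law for all catalytic branching networks with smooth coefficients.
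\end{abstract}

\section{Introduction}

\subsection{Motivation and related literature}

Consider $n$ particles with $K$ possible states, each jumping at rates that depend on its own state and on the empirical measure. Ganguly and Xiang \cite{GX} separate two regimes for such systems. In one, the empirical measure follows an ODE. In the other, called critical, the leading drift cancels and a diffusion on the simplex should appear on a longer time scale.

They prove quantitative diffusion approximations in two situations. Either the covariance has a uniformly $C^3$ matrix factor, or it is asymptotically the Wright--Fisher covariance. The Wasserstein error is of order $n^{-1/3}$, and of order $n^{-1/2}$ if opposite fluxes balance for each pair of states. For the noisy voter model, the latter rate had been obtained by Aljovin, Jara and Xiang \cite{AJX}.

These two situations are special. We shall see that the general critical limit is
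\begin{equation}\label{eq:SDE}
dZ_t=b(Z_t)\,dt+\sum_{k<l}\sqrt{2\gamma_{kl}(Z_t)\,Z_t(k)Z_t(l)}\;(\ee_l-\ee_k)\,dW_{kl}(t),
\end{equation}
where the $\gamma_{kl}$ are arbitrary nonnegative functions. A conversion that needs a catalyst, for instance, has a rate $\gamma_{kl}$ that vanishes with the catalyst. For such models the rate of convergence is not the first difficulty. One must know that \eqref{eq:SDE} determines a process at all.

On the whole space, a nonnegative diffusion matrix with bounded second derivatives has a Lipschitz square root, and uniqueness follows \cite[Theorem 5.2.3]{SV}. This argument fails on the simplex, because the covariance vanishes linearly at the faces. The theorem of Yamada and Watanabe \cite{YW} handles square roots in one dimension, but does not apply when the noise in one coordinate depends on the others.

Uniqueness has therefore been proved one class at a time. Ethier \cite{Ethier} treated the Wright--Fisher covariance, and Cerrai and Cl\'ement \cite{CC} its multiples by strictly positive functions. The theory of Epstein and Mazzeo \cite{EM} covers generalized Kimura operators, which includes the case of smooth $\gamma_{kl}>0$. For the companion equation on the orthant,
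\begin{equation}\label{eq:orthant}
dX_t(i)=b_i(X_t)\,dt+\sqrt{2\gamma_i(X_t)X_t(i)}\,dW_i(t),\qquad 1\le i\le d,
\end{equation}
Athreya, Barlow, Bass and Perkins \cite{ABBP} and Bass and Perkins \cite{BP03} proved uniqueness for strictly positive $\gamma_i$.

The closest results with vanishing rates concern catalytic branching networks. They are due to Dawson and Perkins \cite{DP}, Bass and Perkins \cite{BP08} and Kliem \cite{Kliem}. There $\gamma_i$ is a strictly positive function times the mass of a catalyst, or times a sum of such masses, and strictly positive immigration is required on the faces concerned. Within these structures, the results for \eqref{eq:orthant} allow rougher coefficients than ours. Further special models can be handled by duality or by closed moment equations \cite{Mytnik,FL}. To our knowledge, uniqueness for \eqref{eq:SDE} and \eqref{eq:orthant} was open for general smooth coefficients, even for polynomial ones.

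\subsection{Main results: well-posedness and quantitative bounds}

Theorem~\ref{thm:wp} states that \eqref{eq:SDE} is well posed in law whenever $b$ and the $\gamma_{kl}\ge0$ are of class $C^{1,1}$ and $b$ does not point out of the simplex. Corollary~\ref{cor:orthant} gives the same result for \eqref{eq:orthant}. Theorem~\ref{thm:conv} deduces that a critical particle system converges as soon as its drift and covariance converge to smooth functions.

Theorem~\ref{thm:rate} bounds the Wasserstein distance between the time marginals by $Ce^{Ct}n^{-1/2}$. The bound is uniform up to the boundary, and it needs neither a smooth factor nor pairwise balance. Proposition~\ref{prop:sharp} shows that the regularity $C^{1,1}$ and the exponent $1/2$ are both optimal.

The proof observes the process through random samples. When the rates are constant, a sample of size $m$ evolves as a Moran model of size $m$. When they depend on the state, the sample does not know them exactly. Lemma~\ref{lem:comm} shows that the resulting error is controlled by the square root of the carr\'e du champ of the sample chain, with a constant independent of $m$. It gains a factor $m/p$ if the rates are read from a larger sample of size $p$. We then solve backward equations for samples of sizes $1,2,4,\dots$, each correcting the previous ones. An energy estimate shows that the corrections decay geometrically.

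Several ingredients have a history. Sampling consistency of the Moran model underlies the construction of Donnelly and Kurtz \cite{DK}, and Bernstein polynomials serve as duality functions in \cite{CHS}. Commutator estimates go back to DiPerna and Lions \cite{DL}, and were combined with energy estimates for degenerate diffusions by Le Bris and Lions \cite{LL}, with respect to Lebesgue measure. The comparison of samples of increasing size is reminiscent of Lacker's entropy hierarchy \cite{Lacker}.

\subsection{Applications of the main theorems}

The results apply to voter and Moran models with frequency-dependent reproduction, selection and mutation. They apply to balanced autocatalytic reactions with any number of catalysts, including irreversible cycles, and mutation rates may vanish. On the orthant they cover catalytic branching networks with no condition on the graph and no immigration.

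\subsection{Organization of the paper}

Section~\ref{sec:main} contains the statements. Section~\ref{sec:sampling} proves the generator comparison, and Section~\ref{sec:proofs} derives the main theorems from it. Section~\ref{sec:examples} gives the examples, including the two that establish optimality. Appendix~\ref{app} collects three elementary lemmas.

\medskip
\noindent\textbf{Notations.} Let $\Delta=\{r\in[0,1]^K:\sum_kr_k=1\}$, $\Delta_m=\Delta\cap m^{-1}\mathbb Z^K$ and $\Delta_\infty=\Delta$. We write $\ee_k$ for the coordinate vectors, $\be_{kl}=\ee_l-\ee_k$, and $\partial_{kl}$ for the derivative along $\be_{kl}$. The space $C^{j,1}$ consists of the functions on $\Delta$ whose derivatives of order $j$ exist and are Lipschitz, with its usual norm. For nonnegative vectors, the Hellinger distance is
\[
d_H(r,r')=\Big(\sum_k\big(\sqrt{r_k}-\sqrt{r'_k}\big)^2\Big)^{1/2}.
\]
On $\Delta$ we have $|r-r'|\le2d_H(r,r')$. Hence the $1$-Wasserstein distances $\cW_1$ and $\cW_H$ for the Euclidean and Hellinger metrics satisfy $\cW_1\le2\cW_H$.

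\section{Framework and main results}\label{sec:main}

\subsection{Configuration process and empirical characteristics}

Fix $K\ge2$. When the empirical measure is $r$, each particle in state $k$ moves to $l\ne k$ at rate $H^{(n)}_{kl}(r)\ge0$. Following \cite{GX}, put
\[
F^{(n)}(r)=\sum_{k\ne l}r_kH^{(n)}_{kl}(r)\,\be_{kl},\qquad
G^{(n)}(r)=\sum_{k\ne l}r_kH^{(n)}_{kl}(r)\,\be_{kl}\be_{kl}^{\top}.
\]
In the critical regime the scale of $F^{(n)}$ is $1/n$ times that of $G^{(n)}$. After multiplying all rates by a constant depending on $n$, we may suppose that $nF^{(n)}$ and $G^{(n)}$ are bounded. Let $\bmu_t$ be the empirical measure at time $nt$. It is a Markov chain on $\Delta_n$ with generator
\begin{equation}\label{eq:An}
\cA_nf(r)=n^2\sum_{k\ne l}r_kH^{(n)}_{kl}(r)\big[f(r+\be_{kl}/n)-f(r)\big].
\end{equation}
We take $\bmu_0$ to be deterministic.

\subsection{The limiting diffusions}

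\begin{assumption}[Limiting coefficients]\label{ass:coef}
The functions $\gamma_{kl}=\gamma_{lk}\ge0$, $k\neq l$, and $b_1,\dots,b_K$ belong to $C^{1,1}$. Moreover, $\sum_kb_k=0$, and $b_k\ge0$ on the face $\{r_k=0\}$.
\end{assumption}

The generator of \eqref{eq:SDE} is
\begin{equation}\label{eq:L}
\cL=\sum_{k<l}\gamma_{kl}(r)\,r_kr_l\,\partial_{kl}^2+b(r)\cdot\nabla .
\end{equation}
A solution of the martingale problem for $\cL$ is a continuous $\Delta$-valued process $Z$ such that $f(Z_t)-\int_0^t\cL f(Z_s)\,ds$ is a martingale for every polynomial $f$.

\begin{theorem}[Well-posedness]\label{thm:wp}
Under Assumption~\ref{ass:coef}, the martingale problem for $\cL$ has a solution for every initial law, and the solution is unique in law. The solutions form a Feller process on $\Delta$.
\end{theorem}

\begin{corollary}[Branching diffusions]\label{cor:orthant}
Let $\gamma_i\ge0$ and $b_i$ be locally $C^{1,1}$ on $[0,\infty)^d$, with $b_i\ge0$ on $\{x_i=0\}$. For every initial point, \eqref{eq:orthant} has a nonnegative weak solution up to explosion, unique in law. There is no explosion if $\sum_ib_i(x)\le C(1+\sum_ix_i)$.
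\end{corollary}

Theorem~\ref{thm:wp} and Corollary~\ref{cor:orthant} are proved in Section~\ref{sec:wp}.

\subsection{The critical diffusion regime}

The first result involves only the empirical characteristics.

\begin{theorem}[Diffusion limit]\label{thm:conv}
Suppose that $nF^{(n)}\to b$ and $G^{(n)}\to G$ uniformly on $\Delta$, where $b\in C^{1,1}$ and $G\in C^{3,1}$. Then
\[
G(r)=2\sum_{k<l}\gamma_{kl}(r)\,r_kr_l\,\be_{kl}\be_{kl}^\top,
\]
and $(\gamma,b)$ satisfies Assumption~\ref{ass:coef}. If $\bmu_0\to z$, then $\bmu$ converges in law in the Skorokhod space to the diffusion with generator $\cL$ started at $z$.
\end{theorem}

For an error bound we need one more term in the expansion of the rates.

\begin{assumption}[Regular critical rates]\label{ass:rates}
There are $c_{kl},\vartheta_{kl}\in C^{1,1}$ and $C_0<\infty$ such that, on $\Delta$,
\[
\big|H^{(n)}_{kl}(r)-r_lc_{kl}(r)-n^{-1}\vartheta_{kl}(r)\big|\le C_0n^{-2}.
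\]
Here $c_{kl}\ge0$, $\vartheta_{kl}\ge0$ on $\{r_l=0\}$, and
\begin{equation}\label{eq:balance}
\sum_{k\neq l}r_k\big(c_{kl}(r)-c_{lk}(r)\big)=0\qquad\text{for every }l.
\end{equation}
\end{assumption}

Condition \eqref{eq:balance} says only that the leading drift vanishes. The whole structure is automatic for smooth rates.

\begin{proposition}\label{prop:structure}
Suppose that $H^{(n)}=H^0+n^{-1}H^1+O(n^{-2})$ uniformly on $\Delta$, with $H^0\in C^{2,1}$ and $H^1\in C^{1,1}$, and that $nF^{(n)}$ is bounded. Then Assumption~\ref{ass:rates} holds for all $n$.
\end{proposition}

\begin{theorem}[Quantitative diffusion approximation]\label{thm:rate}
Fix $n$ and suppose that Assumption~\ref{ass:rates} holds. Let $Z$ be the diffusion of Theorem~\ref{thm:wp} with
\[
\gamma_{kl}=\tfrac12(c_{kl}+c_{lk}),\qquad b(r)=\sum_{k\ne l}r_k\vartheta_{kl}(r)\,\be_{kl},\qquad Z_0=\bmu_0 .
\]
There is a constant $C$, depending only on $K$, $C_0$ and the $C^{1,1}$ norms of $c$ and $\vartheta$, such that
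\begin{equation}\label{eq:rate}
\cW_H\big(\Law(\bmu_t),\Law(Z_t)\big)\le Ce^{Ct}n^{-1/2},\qquad t\ge0.
\end{equation}
For every $\theta\in(0,1)$ there is a constant $C_\theta$, depending also on $\theta$, such that for $f\in C^{1,1}$,
\begin{equation}\label{eq:weak}
\big|\EE f(\bmu_t)-\EE f(Z_t)\big|\le C_\theta e^{C_\theta t}\|f\|_{C^{1,1}}\,n^{-\theta}.
\end{equation}
\end{theorem}

Since the constants depend only on norms, $c$ and $\vartheta$ may vary with $n$ and need not converge. Theorem~\ref{thm:conv}, Proposition~\ref{prop:structure} and Theorem~\ref{thm:rate} are proved in Section~\ref{sec:rate}.

\begin{proposition}[Optimality]\label{prop:sharp}
Let $K=3$.
\begin{enumerate}
\item[(a)] For every $\alpha\in(0,1)$ there are polynomial $\gamma_{kl}$ and a drift $b$ of class $C^{1,\alpha}$, satisfying the other requirements of Assumption~\ref{ass:coef}, for which uniqueness fails.
\item[(b)] There are polynomial rates satisfying Assumption~\ref{ass:rates}, and initial states, for which $\liminf_n\sqrt n\,\cW_1(\Law(\bmu_1),\Law(Z_1))>0$.
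\end{enumerate}
\end{proposition}

Proposition~\ref{prop:sharp} is proved in Section~\ref{sec:sharp}.

\begin{remark}
We prove uniqueness in law, not pathwise uniqueness. We also use the sign condition $\gamma_{kl}\ge0$, and not merely nonnegativity of the covariance matrix. By Theorem~\ref{thm:conv}, this is no restriction for limits of the particle systems considered here.
\end{remark}

\section{Sampling operators and generator comparison}\label{sec:sampling}

In this section and in Section~\ref{sec:multi}, we fix a constant $C_0\ge1$ and nonnegative functions $\gamma_{kl}=\gamma_{lk}$ and $h_{kl}$ in $C^{1,1}$. We take $\cL$ with drift
\begin{equation}\label{eq:bh}
b(r)=\sum_{k\ne l}r_kh_{kl}(r)\,\be_{kl}.
\end{equation}
All arrays have zero diagonal. Constants $C$ depend only on $K$, $C_0$ and the $C^{1,1}$ norms of $\gamma$ and $h$.

\subsection{Reference chains and sampling identities}

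We regard a function $V$ on $\Delta_m$ as a function of the counts $N=mr$, and put $\DD_{kl}V(N)=V(N+\be_{kl})-V(N)$. For arrays $c$ and $\eta$, define
\[
\cR[c]V(N)=\sum_{k\ne l}c_{kl}N_kN_l\,\DD_{kl}V(N),\qquad
\cM[\eta]V(N)=\sum_{k\ne l}\eta_{kl}N_k\,\DD_{kl}V(N).
\]
On $\Delta_\infty$, and for symmetric $c$, we set $\cR[c]=\sum_{k<l}c_{kl}r_kr_l\partial_{kl}^2$ and $\cM[\eta]=\sum_{k\ne l}\eta_{kl}r_k\partial_{kl}$. An array that depends on the state is evaluated at the point where the operator is applied. Thus $\cL=\cR[\gamma]+\cM[h]$.

The \emph{reference chain} on $\Delta_m$ has generator
\[
\cG_m=\cR[\gamma+1/m]+\cM[h+1/m],
\]
where $1/m$ is added to each off-diagonal entry. Its carr\'e du champ is
\[
\Gamma_mV=\cG_m(V^2)-2V\cG_mV=\sum_{k\ne l}\Big[\big(\gamma_{kl}+\tfrac1m\big)N_kN_l+\big(h_{kl}+\tfrac1m\big)N_k\Big](\DD_{kl}V)^2 .
\]

\begin{definition}\label{def:adm}
For $q<\infty$, a Markov generator $\cA$ on $\Delta_q$ is \emph{admissible of level $q$} if
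\[
\cA=\cR[\gamma^*+a]+\cM[h^*],
\]
where $\gamma^*$ is symmetric, $a$ is antisymmetric, and for all $y\in\Delta_q$ and $k\ne l$,
\[
|\gamma^*_{kl}-\gamma_{kl}|\le\frac{C_0}q,\qquad |h^*_{kl}-h_{kl}|\le\frac{C_0}q,\qquad |a_{kl}|\le\gamma_{kl},\qquad\sum_jy_ja_{jl}(y)=0.
\]
The only admissible operator of level $\infty$ is $\cL$, with $\gamma^*=\gamma$, $h^*=h$ and $a=0$.
\end{definition}

In particular, $\cG_q$ is admissible of level $q$.

Fix $q\le\infty$ and $y\in\Delta_q$. If $q<\infty$, draw individuals without replacement from a population with counts $qy$. If $q=\infty$, draw independently with law $y$. Write $\Es$ for the expectation, $N^{(m)}$ for the counts of the first $m$ draws, and $y^{(m)}=N^{(m)}/m$. For finite $m\le q$, the \emph{sampling operator} is
\[
\Pi_m^qV(y)=\Es\,V(N^{(m)}).
\]
It is a Markov kernel, and $\Pi_p^q\Pi_m^p=\Pi_m^q$ for $m\le p\le q$. The function $\Pi_m^\infty V$ is a Bernstein polynomial.

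When $m$ is fixed, we write $N=N^{(m)}$ and $N'=N^{(m-1)}$. Let $\omega$ be the conditional law of the $m$th draw given $N'$. Thus
\[
\omega=\frac{qy-N'}{q-m+1}\quad(q<\infty),\qquad\omega=y\quad(q=\infty).
\]
For a function $\Phi$ of $N$, put $\Phi^k=\Phi(N'+\ee_k)$. Exchangeability of the draws gives
\begin{equation}\label{eq:edge}
\Es[N_k\Phi(N)]=m\,\Es[\omega_k\Phi^k].
\end{equation}
Here and below, terms carrying a zero weight are omitted.

\begin{lemma}[Sampling identities]\label{lem:inter}
Let $m\le q$, let $V$ be a function on $\Delta_m$, and fix $y\in\Delta_q$.
\begin{enumerate}
\item[(a)] If $c$ is a constant symmetric array and $\eta$ is a constant array, then
\[
(\cR[c]+\cM[\eta])\Pi_m^qV=\Pi_m^q(\cR[c]+\cM[\eta])V.
\]
\item[(b)] If $q<\infty$ and $a$ is antisymmetric with $\sum_ky_ka_{kl}=0$ for all $l$, then
\[
\cR[a]\Pi_m^qV(y)=-\frac m{2q}\,\Es\sum_{k,l}a_{kl}\,u_ku_l\,(V^l-V^k),\qquad u=N'-(m-1)\omega .
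\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $q<\infty$, and put $B=qy$. The value $\Pi_m^qV(y)$ is an average over the $m$-element subsets of the population. A change in one individual affects only the subsets that contain it. Hence, for arbitrary arrays,
\begin{equation}\label{eq:lift}
(\cR[c]+\cM[\eta])\Pi_m^qV(y)=\Es\sum_{k\ne l}(c_{kl}B_l+\eta_{kl})N_k\DD_{kl}V(N).
\end{equation}
By \eqref{eq:edge},
\[
\Es\big[(B_l-N_l)N_k\DD_{kl}V(N)\big]=m(q-m+1)\,\Es\big[\omega_k\omega_l(V^l-V^k)\big].
\]
This is antisymmetric in $(k,l)$. If $c$ is symmetric, we may therefore replace $B_l$ by $N_l$ in \eqref{eq:lift}, which proves (a).

For $q=\infty$, differentiation of the Bernstein polynomial gives $\partial_{kl}\Pi_m^\infty V=m\,\Es[V^l-V^k]$ and, with $N''=N^{(m-2)}$,
\[
\partial_{kl}^2\Pi_m^\infty V=m(m-1)\,\Es\big[V(N''+2\ee_l)-2V(N''+\ee_k+\ee_l)+V(N''+2\ee_k)\big].
\]
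The right side is zero if $m=1$. Applying \eqref{eq:edge} once to the first formula and twice to the second proves (a).

For (b), put $A_{kl}=a_{kl}(V^l-V^k)$, which is symmetric in $(k,l)$. By \eqref{eq:lift} and \eqref{eq:edge},
\begin{equation}\label{eq:anti}
\cR[a]\Pi_m^qV(y)=mq\,\Es\sum_{k,l}A_{kl}\,\omega_ky_l .
\end{equation}
Two related sums vanish. First, $\sum_{k,l}A_{kl}y_ky_l=2\sum_ly_lV^l\sum_ky_ka_{kl}=0$. Second, by \eqref{eq:edge},
\[
\Es\sum_{k,l}A_{kl}\omega_k\omega_l=2\,\Es\sum_{k,l}a_{kl}\omega_k\omega_lV^l
=\frac2{m(q-m+1)}\,\Es\Big[V(N)\sum_{k,l}a_{kl}(B_k-N_k)N_l\Big]=0,
\]
because $\sum_kB_ka_{kl}=0$ and $\sum_{k,l}a_{kl}N_kN_l=0$. Thus \eqref{eq:anti} equals
\[
-\frac{mq}2\,\Es\sum_{k,l}A_{kl}(\omega_k-y_k)(\omega_l-y_l).
\]
Finally, $\omega-y=-u/q$.
\end{proof}

\subsection{Generator comparison}

The next lemma is the main estimate of the paper.

\begin{lemma}[Generator comparison]\label{lem:comm}
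Let $\cA$ be admissible of level $q\le\infty$. Let $m\le p\le q$ with $p<\infty$ and $2m\le q$. For every function $V$ on $\Delta_m$, we have on $\Delta_q$
\begin{equation}\label{eq:comm}
\big|\cA\Pi_m^qV-\Pi_p^q\cG_p\Pi_m^pV\big|\le C\,\frac mp\Big[\big(\Pi_m^q\Gamma_mV\big)^{1/2}+\|V\|_\infty\Big].
\end{equation}
\end{lemma}

\begin{proof}
Fix $y\in\Delta_q$ and put
\[
\Xi=1+\sqrt m\,\big[d_H(N'/m,y)+d_H(\omega,y)\big].
\]
For finite $q$, the vector $(q-m+1)\omega$ counts a uniform sample of size $q-m+1\ge m$. Lemma~\ref{lem:tail} therefore gives $\Es\,\Xi^8\le C$ in all cases. Also,
\begin{equation}\label{eq:close}
d_H\big((N'+\ee_k)/m,\,y\big)\le\Xi/\sqrt m\qquad\text{for every }k.
\end{equation}
For each coefficient $g\in\{\gamma_{kl},h_{kl}\}$, write $\hat g=g(y)+1/m$. Lemma~\ref{lem:glaeser} and \eqref{eq:close} imply
\[
\hat g\le C\,\Xi^2\big[g\big((N'+\ee_j)/m\big)+1/m\big]\qquad\text{for every }j.
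\]
For a pair $k\ne l$, introduce the weights
\[
w_k=m\omega_kN'_l,\qquad w_l=m\omega_lN'_k,\qquad w=w_k+w_l.
\]
Applying \eqref{eq:edge} to the terms of $\Gamma_mV$ that belong to this pair, we get
\begin{equation}\label{eq:diss}
\Es\Big[\Xi^{-2}\big(\hat\gamma_{kl}\,w+\hat h_{kl}\,m\omega_k\big)(V^l-V^k)^2\Big]\le C\,\Pi_m^q\Gamma_mV(y).
\end{equation}

\emph{Step 1: decomposition.} Apply Lemma~\ref{lem:inter}(a) with the coefficients frozen at $y$, and again at level $p$ with the coefficients frozen at $y^{(p)}$. After conditioning on $N$, the difference in \eqref{eq:comm} becomes
\begin{equation}\label{eq:three}
\Es\big[\cR[\phi(N)]V(N)\big]+\Es\big[\cM[\psi(N)]V(N)\big]+\cR[a(y)]\Pi_m^qV(y),
\end{equation}
where
\[
\phi_{kl}(N)=\gamma^*_{kl}(y)-\tfrac1p-\Es[\gamma_{kl}(y^{(p)})\mid N],\qquad
\psi_{kl}(N)=h^*_{kl}(y)-\tfrac1p-\Es[h_{kl}(y^{(p)})\mid N].
\]
The last term of \eqref{eq:three} is absent if $q=\infty$.

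\emph{Step 2: the coefficients.} Each entry of $\phi$ or $\psi$ has the form
\[
\chi(N)=g(y)-\Es[g(y^{(p)})\mid N]+O(1/p),
\]
where $g$ is the corresponding coefficient and the last term does not depend on $N$. We claim that, whenever $\omega_k>0$ and, for the second bound, also $\omega_l>0$,
\begin{equation}\label{eq:chi}
|\chi^k|\le C\,\frac mp\,\Xi^2\sqrt{\hat g/m},\qquad
|\chi^k-\chi^l|\le\frac Cp\Big(|\partial_{kl}g(y)|+\frac\Xi{\sqrt m}\Big).
\end{equation}
Given $N$, the remaining $p-m$ draws form a sample from the rest of the population. Consequently,
\[
\Es[y^{(p)}-y\mid N]=\rho\,(y^{(m)}-y),\qquad
\Es\big[|y^{(p)}-y|^2\mid N\big]\le\rho^2|y^{(m)}-y|^2+\frac1p,
\]
where $\rho=\frac{m(q-p)}{p(q-m)}\le\frac mp$, with $\rho=m/p$ if $q=\infty$. Put $d=d_H(y^{(m)},y)$. Taylor's formula and Lemma~\ref{lem:glaeser} give
\[
|\chi(N)|\le\rho\,\big|\nabla g(y)\cdot(y^{(m)}-y)\big|+C\rho^2d^2+\frac Cp
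\le C\,\frac mp\Big(\sqrt{g(y)}\,d+d^2+\frac1m\Big).
\]
The first bound follows from \eqref{eq:close} and $\hat g\ge1/m$.

For the second, couple the conditional laws of $N^{(p)}$ given $N=N'+\ee_k$ and given $N=N'+\ee_l$. If $q=\infty$, use the same further draws. If $q<\infty$, exchange the roles of two individuals of types $k$ and $l$ that are not among the first $m-1$ draws. In both cases the two values of $N^{(p)}$ are equal or differ by $\be_{kl}$. The two values of $g(y^{(p)})$ therefore differ by at most
\[
p^{-1}\big(|\partial_{kl}g(y)|+C|y^{(p)}-y|+C/p\big).
\]
The conditional mean of $|y^{(p)}-y|$ is at most $C\Xi/\sqrt m$. This proves \eqref{eq:chi}.

\emph{Step 3: the mutation term.} By \eqref{eq:edge}, \eqref{eq:chi} and $\omega_k\le1$, the contribution of $(k,l)$ to the second term of \eqref{eq:three} is
\[
\Big|\Es\big[m\omega_k\psi_{kl}^k(V^l-V^k)\big]\Big|\le C\,\frac mp\,\Es\Big[\Xi^2\big(\hat h_{kl}\,m\omega_k\big)^{1/2}|V^l-V^k|\Big].
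\]
The Cauchy--Schwarz inequality and \eqref{eq:diss} bound this by the right side of \eqref{eq:comm}.

\emph{Step 4: the resampling term.} Here the jumps in opposite directions must be combined. Fix $k<l$, and write $g=\gamma_{kl}$ and $\chi=\phi_{kl}=\phi_{lk}$. By \eqref{eq:edge}, the pair contributes
\begin{equation}\label{eq:pair}
\Es\big[(w_k\chi^k-w_l\chi^l)(V^l-V^k)\big].
\end{equation}
By the definition of $\Xi$, both $\sqrt{w_k}$ and $\sqrt{w_l}$ lie within $2\sqrt m\,\Xi$ of $m\sqrt{y_ky_l}$. Hence
\[
|w_k-w_l|\le C\sqrt m\,\Xi\sqrt w,\qquad
\sqrt w\le C\min\big\{m,\ m\sqrt{y_ky_l}+\sqrt m\,\Xi\big\}.
\]
Lemma~\ref{lem:glaeser} gives $\sqrt{y_ky_l}\,|\partial_{kl}g(y)|\le C\sqrt{g(y)}$. Together with \eqref{eq:chi}, this shows that if $w_k,w_l>0$, then
\[
\sqrt w\,|\chi^k-\chi^l|\le\frac Cp\big(m\sqrt{g(y)}+\sqrt m\,\Xi\big)\le C\,\frac mp\,\Xi\sqrt{\hat g}.
\]
Suppose that $w_k\ge w_l$; the other case is symmetric. Then
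\[
|w_k\chi^k-w_l\chi^l|\le(w_k-w_l)|\chi^k|+w_l|\chi^k-\chi^l|\le C\,\frac mp\,\Xi^3\sqrt{\hat g\,w}.
\]
By the Cauchy--Schwarz inequality, \eqref{eq:diss} and $\Es\,\Xi^8\le C$, the term \eqref{eq:pair} is bounded by the right side of \eqref{eq:comm}.

\emph{Step 5: the antisymmetric term.} We use Lemma~\ref{lem:inter}(b). Put $s_k=\sqrt{N'_k}$ and $t_k=\sqrt{(m-1)\omega_k}$. Then $u_k=s_k^2-t_k^2$ and $|s_k-t_k|\le\Xi$. Since
\[
(s_k+t_k)(s_l+t_l)=2(s_kt_l+s_lt_k)+(s_k-t_k)(s_l-t_l),
\]
we have $|u_ku_l|\le C\,\Xi^2(\sqrt w+\Xi^2)$. Moreover, $|a_{kl}|\le\gamma_{kl}(y)\le C\min\{1,\hat\gamma_{kl}^{1/2}\}$. The last term of \eqref{eq:three} is thus at most
\[
C\,\frac mq\sum_{k<l}\Es\Big[\Xi^2\sqrt{\hat\gamma_{kl}\,w}\;|V^l-V^k|+\Xi^4\|V\|_\infty\Big].
\]
Since $q\ge p$, one more application of \eqref{eq:diss} completes the proof.
\end{proof}

\section{Backward equations and proofs of the main theorems}\label{sec:proofs}

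\subsection{A multiscale solution of the backward equation}\label{sec:multi}

For $\theta\in(0,1)$ and a continuous function $f$ on $\Delta$, define
\[
\|f\|_\theta=\|f\|_\infty+\sup_{m\le q\le\infty}\ \sup_{y\in\Delta_q}m^\theta\,\big|\Pi_m^qf(y)-f(y)\big|,
\]
where $m$ is finite and $f$ is restricted to $\Delta_m$ in $\Pi_m^qf$. If $f$ is $1$-Lipschitz for $d_H$ and vanishes somewhere, Lemma~\ref{lem:tail} gives $\|f\|_{1/2}\le C$. Since $\Es\,y^{(m)}=y$ and $\Es|y^{(m)}-y|^2\le1/m$, we also have $\|f\|_\theta\le C\|f\|_{C^{1,1}}$ for every $\theta<1$.

A \emph{process of level $q$} means a solution of the martingale problem for some admissible operator of level $q$, with any initial law. We do not assume uniqueness when $q=\infty$.

\begin{proposition}\label{prop:multi}
For $\theta\in(0,1)$ there are constants $\lambda,C_\theta\ge1$ with the following property. Let $T>0$ and $\|f\|_\theta<\infty$. There are functions $v_j$ on $\Delta_{2^j}$, $j\ge0$, with
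\[
\|v_j\|_\infty\le4\|f\|_\theta\,2^{-\theta j},
\]
such that for every $J\ge0$ and every process $Y$ of level $q\ge2^{J+1}$,
\begin{equation}\label{eq:multi}
\Big|e^{-\lambda T}\,\EE f(Y_T)-\sum_{j=0}^J\EE\,\Pi_{2^j}^qv_j(Y_0)\Big|\le C_\theta\|f\|_\theta\,2^{-\theta J}.
\end{equation}
The constants depend only on $\theta$, $K$, $C_0$ and the $C^{1,1}$ norms of $\gamma$ and $h$.
\end{proposition}

\begin{proof}
Put $m_j=2^j$, and let $\lambda\ge1$ be a parameter to be chosen. Until it is chosen, no constant depends on $\lambda$. Let $U_j$ solve the finite linear system
\[
(\partial_t+\cG_{m_j}-\lambda)U_j=0\quad\text{on }[0,T]\times\Delta_{m_j},\qquad U_j(T)=f.
\]
Set $V_0=U_0$ and $V_j=U_j-\Pi_{m_{j-1}}^{m_j}U_{j-1}$ for $j\ge1$. Then
\begin{equation}\label{eq:tele}
U_j=\sum_{i\le j}\Pi_{m_i}^{m_j}V_i,\qquad\|V_j(T)\|_\infty\le2\|f\|_\theta\,2^{-\theta j}.
\end{equation}
We write $\|V_j\|_\infty$ for the supremum over time and space.

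\emph{Step 1: the residual.} Let $\cA$ be admissible of level $q\ge m_{J+1}$. By the equation for $U_J$ and \eqref{eq:tele},
\[
(\partial_t+\cA-\lambda)\Pi_{m_J}^qU_J=\sum_{i\le J}\Big(\cA\Pi_{m_i}^qV_i-\Pi_{m_J}^q\cG_{m_J}\Pi_{m_i}^{m_J}V_i\Big).
\]
Put $Q_i^q=(\Pi_{m_i}^q\Gamma_{m_i}V_i)^{1/2}+\|V_i\|_\infty$. Lemma~\ref{lem:comm} with $p=m_J$ gives
\begin{equation}\label{eq:res}
\big|(\partial_t+\cA-\lambda)\Pi_{m_J}^qU_J\big|\le C\sum_{i\le J}2^{i-J}Q_i^q .
\end{equation}
Define $S_j=-(\partial_t+\cG_{m_j}-\lambda)V_j$, so that $S_0=0$. For $j\ge1$, take $J=j-1$ and $\cA=\cG_{m_j}$ in \eqref{eq:res}. This bounds $|S_j|$. Jensen's inequality gives $\Pi_{m_j}^qQ_i^{m_j}\le Q_i^q$, and therefore
\begin{equation}\label{eq:S}
\Pi_{m_j}^q|S_j|\le C\sum_{i<j}2^{i-j}Q_i^q\qquad\text{for every }q\ge m_j .
\end{equation}

\emph{Step 2: norms along processes.} Let $\mathfrak Y_j$ be the family of the following processes $Y$ on intervals $[s,T]$, $0\le s\le T$: the reference chain on $\Delta_{m_j}$, for which we put $q=m_j$, and all processes of any level $q\ge m_{j+1}$. Note that $\mathfrak Y_j\subset\mathfrak Y_i$ for $i<j$. For such a process, put
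\[
\cI(\Phi)=\EE\int_s^Te^{-\lambda(t-s)}\Phi(t,Y_t)\,dt .
\]
Then $\cI(1)\le1/\lambda$. If $\cA$ is the generator of $Y$, Dynkin's formula reads
\begin{equation}\label{eq:dynkin}
\cI\big((\partial_t+\cA-\lambda)\Phi\big)=e^{-\lambda(T-s)}\,\EE\,\Phi(T,Y_T)-\EE\,\Phi(s,Y_s).
\end{equation}
When $q=\infty$, we use it only for polynomials with coefficients that are $C^1$ in time. Define
\[
\sigma_j=\|V_j(T)\|_\infty+\sup_{Y\in\mathfrak Y_j}\cI\big(\Pi_{m_j}^q|S_j|\big).
\]
This is finite because $S_j$ is bounded. Applying \eqref{eq:dynkin} to $V_j$ and the reference chain, started at any time and point, gives $\|V_j\|_\infty\le\sigma_j$.

\emph{Step 3: the energy estimate.} We claim that
\begin{equation}\label{eq:energy}
\cI(Q_j^q)\le C\lambda^{-1/2}\sigma_j\qquad\text{for every }Y\in\mathfrak Y_j .
\end{equation}
Drop the index $j$, and write $\Pi=\Pi_m^q$ and $\Gamma=\Gamma_m$. We have
\[
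(\partial_t+\cG_m-\lambda)V^2=\Gamma V+\lambda V^2-2VS,\qquad\Gamma(V^2)\le4\sigma^2\,\Gamma V .
\]
Apply Lemma~\ref{lem:comm} to $V^2$ with $p=m$; for the reference chain there is no error term. We obtain
\begin{align*}
(\partial_t+\cA-\lambda)\Pi(V^2)&\ge\Pi\Gamma V-2\sigma\,\Pi|S|-C\sigma(\Pi\Gamma V)^{1/2}-C\sigma^2\\
&\ge\tfrac12\Pi\Gamma V-2\sigma\,\Pi|S|-C\sigma^2 .
\end{align*}
Since $0\le\Pi(V^2)\le\sigma^2$ and $\cI(\Pi|S|)\le\sigma$, formula \eqref{eq:dynkin} gives $\cI(\Pi\Gamma V)\le C\sigma^2$. The Cauchy--Schwarz inequality and $\cI(1)\le1/\lambda$ prove \eqref{eq:energy}.

\emph{Step 4: summation.} By \eqref{eq:tele}, \eqref{eq:S}, \eqref{eq:energy} and the inclusions $\mathfrak Y_j\subset\mathfrak Y_i$, there is a constant $C_1$ such that
\[
\sigma_j\le2\|f\|_\theta\,2^{-\theta j}+C_1\lambda^{-1/2}\sum_{i<j}2^{i-j}\sigma_i .
\]
Choose $\lambda$ so large that $C_1\lambda^{-1/2}\sum_{i\ge1}2^{-(1-\theta)i}\le\frac12$. Induction on $j$ then gives
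\[
\sigma_j\le4\|f\|_\theta\,2^{-\theta j}.
\]
Put $v_j=V_j(0)$, and let $Y$ be a process of level $q\ge m_{J+1}$ on $[0,T]$. By \eqref{eq:dynkin}, \eqref{eq:res} and \eqref{eq:energy},
\[
\Big|e^{-\lambda T}\,\EE\,\Pi_{m_J}^qf(Y_T)-\sum_{j\le J}\EE\,\Pi_{m_j}^qv_j(Y_0)\Big|\le C\sum_{i\le J}2^{i-J}\sigma_i\le C_\theta\|f\|_\theta\,2^{-\theta J}.
\]
Since $|\Pi_{m_J}^qf-f|\le\|f\|_\theta2^{-\theta J}$, this proves \eqref{eq:multi}.
\end{proof}

\subsection{Well-posedness}\label{sec:wp}

We use a standard compactness fact; see \cite[Theorems 3.9.1, 3.9.4 and 4.8.10]{EK}. Suppose that $nF^{(n)}$ and $G^{(n)}$ converge uniformly to the drift and covariance of an operator $\cL$ of the form \eqref{eq:L} with continuous coefficients. Taylor's formula in \eqref{eq:An} gives $\sup_{\Delta_n}|\cA_nf-\cL f|\to0$ for every polynomial $f$. Hence the laws of $\bmu$ are relatively compact in the Skorokhod space, and every limit point solves the martingale problem for $\cL$. The limit points are continuous, since the jumps have size $\sqrt2/n$.

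We shall also use the following observation. If a Lipschitz function $g$ is nonnegative on $\{r_l=0\}$, then $g+\kappa r_l\ge0$ on $\Delta$ for $\kappa\ge\sqrt2\operatorname{Lip}(g)$. Indeed, $r$ lies within $\sqrt2\,r_l$ of that face.

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
Choose $\kappa$ such that $h_{kl}=b_l+\kappa r_l\ge0$ for all $k\ne l$. Since $\sum_lb_l=0$,
\[
\sum_{k\ne l}r_kh_{kl}\,\be_{kl}=\sum_l(b_l+\kappa r_l)(\ee_l-r)=b .
\]
Thus \eqref{eq:bh} holds. Existence follows from the compactness fact applied to $H^{(n)}_{kl}=r_l\gamma_{kl}+h_{kl}/n$.

Let $Z$ be any solution and let $f$ be a polynomial. Apply Proposition~\ref{prop:multi} with $\theta=1/2$ and $q=\infty$, and let $J\to\infty$. We get
\[
\EE f(Z_T)=\EE\,P_Tf(Z_0),\qquad P_Tf:=e^{\lambda T}\sum_{j\ge0}\Pi_{2^j}^\infty v_j .
\]
The function $P_Tf$ does not depend on the solution. Hence the initial law determines all one-dimensional marginals. By \cite[Theorem 4.4.2]{EK}, this implies uniqueness in law and the Markov property. The series converges uniformly, so $P_Tf$ is continuous. Polynomials are dense in $C(\Delta)$, and the Feller property follows.
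\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:orthant}]
Fix $R>0$. Let $\varphi\ge0$ be a smooth function equal to one on $\{\sum_ix_i\le R\}$ and to zero on $\{\sum_ix_i\ge2R\}$. Put $K=d+1$, $r_i=x_i/(3R)$ for $i\le d$, and $r_K=1-\sum_{i\le d}r_i$. In these coordinates, $\varphi$ times the generator of \eqref{eq:orthant} has the form \eqref{eq:L}. Its only nonzero resampling rates are
\[
\gamma_{iK}=\frac{\varphi\gamma_i}{3Rr_K},
\]
and its drift has coordinates $\varphi b_i/(3R)$ for $i\le d$. All coefficients vanish where $r_K\le1/3$, so Assumption~\ref{ass:coef} holds. By Theorem~\ref{thm:wp} and \cite[Theorem 4.6.1]{EK}, the martingale problem stopped when $\sum_iX(i)$ reaches $R$ is well posed. Letting $R\to\infty$ gives existence and uniqueness up to explosion. Under the growth condition, $e^{-Ct}(1+\sum_iX_t(i))$ is a nonnegative local supermartingale, which excludes explosion.
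\end{proof}

\subsection{Convergence and quantitative approximation}\label{sec:rate}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
For $k\ne l$, put $s^{(n)}_{kl}=r_kH^{(n)}_{kl}+r_lH^{(n)}_{lk}=-G^{(n)}_{kl}\ge0$. Then $G^{(n)}=\sum_{k<l}s^{(n)}_{kl}\be_{kl}\be_{kl}^\top$. On the face $\{r_l=0\}$ we have
\[
0\le\sum_{k\ne l}s^{(n)}_{kl}=F^{(n)}_l=O(1/n).
\]
Hence $b_l\ge0$ on this face, and the nonnegative function $-G_{kl}$ vanishes on both $\{r_k=0\}$ and $\{r_l=0\}$. Two applications of Lemma~\ref{lem:division} give $-G_{kl}=2\gamma_{kl}r_kr_l$ with $0\le\gamma_{kl}\in C^{1,1}$. Clearly $\sum_lb_l=0$. Convergence now follows from the compactness fact and Theorem~\ref{thm:wp}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
We have $H^0\ge0$, and $F^{(n)}\to0$ gives
\begin{equation}\label{eq:zero}
\sum_{k\ne l}r_kH^0_{kl}=r_l\sum_{k\ne l}H^0_{lk}.
\end{equation}
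On $\{r_l=0\}$, each term on the left vanishes. By continuity, $H^0_{kl}=0$ on this face. Lemma~\ref{lem:division} gives $H^0_{kl}=r_lc_{kl}$ with $0\le c_{kl}\in C^{1,1}$. Dividing \eqref{eq:zero} by $r_l$ gives \eqref{eq:balance}. Finally, on the same face $H^1_{kl}=\lim_nnH^{(n)}_{kl}\ge0$, so we may take $\vartheta=H^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Choose $\kappa$, in terms of the Lipschitz constants of $\vartheta$, such that $h_{kl}=\vartheta_{kl}+\kappa r_l\ge0$. The added terms do not contribute to the drift, so \eqref{eq:bh} holds. By \eqref{eq:An},
\[
\cA_n=\cR[\gamma^*+a]+\cM[h^*],
\]
where
\[
\gamma^*_{kl}=\gamma_{kl}-\frac\kappa n,\qquad a_{kl}=\frac{c_{kl}-c_{lk}}2,\qquad
h^*_{kl}=h_{kl}+n\Big(H^{(n)}_{kl}-r_lc_{kl}-\frac{\vartheta_{kl}}n\Big).
\]
Since $c\ge0$, we have $|a_{kl}|\le\gamma_{kl}$. By \eqref{eq:balance}, $\cA_n$ is admissible of level $n$, once $C_0$ is replaced by $\max\{1,C_0,\kappa\}$.

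The case $n=1$ is trivial. Otherwise choose $J$ with $2^{J+1}\le n<2^{J+2}$. Apply Proposition~\ref{prop:multi}, with $T=t$, to both $\bmu$ and $Z$. It remains to compare the two initial terms. By a theorem of Diaconis and Freedman \cite[Theorem 4]{DF}, the laws of $m$ draws with and without replacement from $n$ individuals of $K$ types differ by at most $2Km/n$ in $\ell^1$ norm. Thus
\[
\sum_{j\le J}\big|\Pi_{2^j}^nv_j-\Pi_{2^j}^\infty v_j\big|\le\frac{8K\|f\|_\theta}n\sum_{j\le J}2^{(1-\theta)j}\le C_\theta\|f\|_\theta\,n^{-\theta}\qquad\text{on }\Delta_n .
\]
We conclude that
\[
\big|\EE f(\bmu_t)-\EE f(Z_t)\big|\le C_\theta e^{\lambda t}\|f\|_\theta\,n^{-\theta}.
\]
For $f\in C^{1,1}$ this is \eqref{eq:weak}. Taking $\theta=1/2$ and the supremum over functions that are $1$-Lipschitz for $d_H$ gives \eqref{eq:rate}.
\end{proof}

\section{Examples and applications}\label{sec:examples}

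\subsection{Voter and Moran models with frequency-dependent rates}

Let
\[
H^{(n)}_{kl}(r)=r_l\gamma_{kl}(r)+\frac1n\big(r_ls_l(r)+\eta_{kl}(r)\big),
\]
where $\gamma_{kl}=\gamma_{lk}$, $s_l$ and $\eta_{kl}$ are nonnegative functions in $C^{1,1}$. They describe neutral reproduction, selection and mutation, respectively. Assumption~\ref{ass:rates} holds with $C_0=0$.

For $\gamma_{kl}\equiv1$, Theorem~\ref{thm:rate} gives the order $n^{-1/2}$ found in \cite{AJX,GX} for noisy voter and Moran models. It requires a $C^{1,1}$ drift, where \cite{GX} requires $C^6$. For general $\gamma$, the speed of reproduction may depend on the types and on their frequencies, and it may vanish.

\subsection{Autocatalytic reactions with mutations}

Consider reactions $S_k+S_l\to2S_l$ that require an arbitrary collection of catalysts. Under mass-action kinetics, each $c_{kl}$ is a polynomial with nonnegative coefficients. Theorem~\ref{thm:rate} applies whenever the leading drift vanishes, with any nonnegative mutation rates of order $1/n$. The balanced model of \cite{GX} is the case where $c_{kl}$ is a symmetric multiple of $r_kr_l$.

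For an irreversible example, take $K=3$, read indices modulo $3$, and let
\[
H^{(n)}_{k,k+1}(r)=r_{k+1}r_{k+2}+\eta_{k,k+1}/n,\qquad H^{(n)}_{k+1,k}(r)=\eta_{k+1,k}/n ,
\]
with constants $\eta_{kl}\ge0$. Each conversion is catalyzed by the third species. The flux around the cycle is $r_1r_2r_3$, so \eqref{eq:balance} holds, although opposite fluxes are not balanced. The limiting covariance is
\[
r_1r_2r_3\sum_k\be_{k,k+1}\be_{k,k+1}^\top .
\]
It is not of Wright--Fisher form. It has no Lipschitz factor, because its diagonal entries vanish linearly at the faces. The results of \cite{GX} therefore give no approximation for this model, while Theorem~\ref{thm:rate} gives the order $n^{-1/2}$.

\subsection{Catalytic branching networks}

Let $\gamma_i$ be any polynomials with nonnegative coefficients, let $\pi_{ji}\ge0$ and $\delta_i\in\R$, and consider
\[
dX_t(i)=\Big(\sum_{j\ne i}\pi_{ji}X_t(j)-\delta_iX_t(i)\Big)dt+\sqrt{2\gamma_i(X_t)X_t(i)}\,dW_i(t).
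\]
By Corollary~\ref{cor:orthant}, this system has a global weak solution, unique in law. The choice $\gamma_i(x)=x_{i+1}$ is cyclically catalytic branching with migration. Its drift vanishes at the origin, so the immigration condition of \cite{DP,BP08,Kliem} fails. Products such as $\gamma_i(x)=x_jx_k$, which require several catalysts at once, are covered as well.

\subsection{Optimality}\label{sec:sharp}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(a) Put $\nu=1+\alpha\in(1,2)$. Take $\gamma_{12}=r_3$, $\gamma_{13}=\gamma_{23}=0$, and
\[
b(r)=|r_1-r_2|^\nu\,r_1r_2\,(2\ee_3-\ee_1-\ee_2).
\]
The constant path at $z=(\frac12,\frac12,0)$ is a solution. We construct a second one.

Let $Z$ be a solution started at $((1-\varepsilon)/2,(1-\varepsilon)/2,\varepsilon)$, with $\varepsilon>0$ small. It exists by the construction in Section~\ref{sec:wp}, which needs only a Lipschitz drift. Put $X=Z(3)$ and $Y=Z(1)-Z(2)$. Then $X$ is nondecreasing, $Y$ is a martingale, and
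\[
dX=2Z(1)Z(2)|Y|^\nu dt,\qquad d\langle Y\rangle=8XZ(1)Z(2)\,dt .
\]
Let $\tau$ be the first time at which $X\ge1/8$ or $|Y|\ge1/4$. Before $\tau$ we have $1/8\le Z(1)Z(2)\le1/4$.

Fix $T<\infty$ and a dyadic number $s\le1/16$. The times $t<\tau\wedge T$ with $s\le X_t<2s$ form an interval $I$ between two stopping times. Let $t_s$ be its expected length. On $I$ we have $s\,dt\le d\langle Y\rangle\le4s\,dt$, and $\int_I|Y|^\nu dt\le4s$. For $\ell>0$, let $\varphi$ be an even function with $\varphi''(y)=(1-|y|/\ell)_+$, so that $|\varphi'|\le\ell/2$. By It\^o's formula and the Cauchy--Schwarz inequality,
\[
\frac s2\,\EE\int_I\varphi''(Y)\,dt\le\frac\ell2\sqrt{4st_s}.
\]
Since $1\le2\varphi''(y)+(2|y|/\ell)^\nu$, it follows that $t_s\le4\ell\sqrt{t_s/s}+16s\ell^{-\nu}$. Taking $\ell=s^{2/(2+\nu)}$ gives
\[
t_s\le Cs^{(2-\nu)/(2+\nu)}.
\]
This is summable over dyadic $s$. Hence $\EE\tau\le C$, uniformly in $\varepsilon$. As $\varepsilon\to0$ the laws of $Z$ are tight, and every limit point is a solution started at $z$. No limit point is the constant path, since that would force $\tau\to\infty$ in probability.

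(b) Take $H^{(n)}_{12}=r_2r_3$, $H^{(n)}_{21}=r_1r_3$ and $H^{(n)}_{31}=1/n$, and let all other rates vanish. Start with one particle of type $3$, and split the others as evenly as possible between types $1$ and $2$.

On the time scale of $\bmu$, the catalyst disappears at an exponential time $\zeta$ of mean one, after which nothing moves. Before $\zeta$, the number $N_1$ of particles of type $1$ jumps by $+1$ and by $-1$, each at rate $N_1N_2/n$. The martingale central limit theorem gives
\[
\sqrt n\,\big(\bmu_1(1)-\bmu_0(1)\big)\Longrightarrow\sqrt{(\zeta\wedge1)/2}\;\xi,
\]
where $\xi$ is a standard normal variable independent of $\zeta$.

For the diffusion, $Z_t(3)=e^{-t}/n$. The coordinate $Z(1)$ has drift $O(1/n)$ and quadratic variation $2Z(1)Z(2)Z(3)\,dt$. Therefore
\[
\sqrt n\,\big(Z_1(1)-Z_0(1)\big)\Longrightarrow\sqrt{(1-e^{-1})/2}\;\xi .
\]
The two limits have equal variances and different fourth moments. The claim follows because $\cW_1$ is lower semicontinuous under weak convergence.
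\end{proof}

\appendix
\section{Auxiliary lemmas}\label{app}

The first lemma is a form of Glaeser's inequality \cite{Glaeser} that holds up to the boundary of the simplex.

\begin{lemma}\label{lem:glaeser}
Let $g\in C^{1,1}$ be nonnegative. There is $C$, depending only on $K$ and $\|g\|_{C^{1,1}}$, such that for $y,y'\in\Delta$ and $d=d_H(y,y')$,
\begin{gather*}
\big|\sqrt{g(y)}-\sqrt{g(y')}\big|\le Cd,\qquad\sqrt{y_ky_l}\,|\partial_{kl}g(y)|\le C\sqrt{g(y)},\\
|\nabla g(y)\cdot(y'-y)|\le C\big(\sqrt{g(y)}\,d+d^2\big).
\end{gather*}
\end{lemma}

\begin{proof}
Let $z(t)$, $t\in\R$, be a smooth curve on the unit sphere of $\R^K$ with $|z'|,|z''|\le1$. Its coordinatewise square lies in $\Delta$ for all $t$. The function $\varphi(t)=g(z(t)^2)$ is nonnegative on $\R$, and $\varphi'$ is $C$-Lipschitz. Hence $0\le\varphi(t)+s\varphi'(t)+Cs^2/2$ for all real $s$, which gives $|\varphi'|^2\le2C\varphi$.

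A great circle through $\sqrt y$ and $\sqrt{y'}$ gives the first inequality. Rotating $\sqrt y$ in the $(k,l)$ coordinate plane gives the second, since $z^2$ then has initial velocity $2\sqrt{y_ky_l}\,\be_{kl}$. The third follows from the first, Taylor's formula and $|y'-y|\le2d$.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $N$ be the counts of a sample of size $m$, drawn with or without replacement from a population with proportions $y$. Then
\[
\mathbb P\big(|\sqrt{N_k}-\sqrt{my_k}|\ge s\big)\le2e^{-s^2},\qquad s\ge0.
\]
\end{lemma}

\begin{proof}
Put $\mu=my_k$, which we may assume positive. By \cite[Theorem 4]{Hoeffding}, expectations of convex functions of $N_k$ are no larger without replacement than with replacement. So in both cases $\EE e^{tN_k}\le\exp(\mu(e^t-1))$ for real $t$. For $x>0$, take $e^t=\sqrt{x/\mu}$. Since $t\ge1-e^{-t}$,
\[
\mu(e^t-1)-tx\le-(\sqrt x-\sqrt\mu)^2 .
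\]
Markov's inequality now bounds the upper tail at $x\ge\mu$ and the lower tail at $0<x\le\mu$. The case $x=0$ follows by continuity.
\end{proof}

\begin{lemma}\label{lem:division}
If $g\in C^{j+1,1}$ vanishes on $\{r_l=0\}$, then $g/r_l$ extends to a function in $C^{j,1}$.
\end{lemma}

\begin{proof}
This is clear where $r_l>1/3$. Where $r_l<2/3$, the point $r'=(r-r_l\ee_l)/(1-r_l)$ lies on the face and depends smoothly on $r$, and
\[
\frac{g(r)}{r_l}=\int_0^1\nabla g\big(r'+sr_l(\ee_l-r')\big)\cdot(\ee_l-r')\,ds.\qedhere
\]
\end{proof}

\end{document}
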